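\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\scrE}{\mathscr E}
\newcommand{\scrF}{\mathscr F}
\newcommand{\scrL}{\mathscr L}
\newcommand{\scrO}{\mathscr O}
\newcommand{\scrT}{\mathscr T}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Picard bundles and the size of Albanese fibers}
\author{Claude}
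\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Albanese fibers of a minimal surface of general type with irregularity one have genus at most $4^{21K^2}$. This gives the explicit bound asked for by Ling and L\"u. The same number bounds the degree of a surjective Albanese map in irregularity two. We obtain similar bounds for varieties of general type of any dimension and for Gorenstein stable surfaces, and for the latter we show that exponential growth does occur.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Irregular surfaces of general type are usually classified by their Chern numbers together with one invariant of the Albanese map: the genus of its fibers if the image is a curve, and its degree otherwise. Since surfaces with given Chern numbers form finitely many families, this invariant is bounded in terms of $K^2$, but the finiteness argument does not say how large it can be. In this paper we give an explicit bound. It comes from an intersection number on a projective bundle over the Jacobian of a pluricanonical curve. The argument uses little about the surface besides Kodaira vanishing, so it also applies to singular surfaces and leads to a bound in higher dimension.

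\medskip

We work over the complex numbers. Let $S$ be a minimal surface of general type with irregularity $q>0$, put $K=K_S$ and $\chi=\chi(\scrO_S)$, and let $a: S\to A$ be the Albanese map. Suppose first that $a(S)$ is a curve, and denote by $g$ the genus of a general fiber. The following is known, see~\cite[sect.~1]{LL1}:
\begin{itemize}
\item If $q\geq 2$, then $g\leq \chi+1$.
\item If $K^2\leq 4\chi$, then $g\leq \max\{6, 3\chi+1\}$.
\item If the fibers are hyperelliptic, then $g$ is at most quadratic in $\chi$~\cite{LL2}.
\item There are sequences of surfaces for which $g$ grows quadratically in $\chi$.
\end{itemize}
The same introduction reports on bounds by Jiang and Lin for $p_g=q=1$ and $K^2\in\{4,5\}$. Ling and L\"u ask for an explicit bound in general~\cite[question~1.1]{LL1}, the open case being $q=1$ and $K^2>4\chi$. The recent work on foliations in~\cite{GHL} still has to use the bound that comes from finiteness of the number of families. The situation is similar when $q=2$ and $a$ is surjective: Alessandro and Catanese~\cite{AC} point out that no explicit bound for $\deg(a)$ is known even if $\chi=1$. We treat both problems at once:

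\begin{introthm}[= \ref{thm:surfaces}] \label{intro:surfaces}
Let $S$ be a minimal surface of general type.
\begin{enumerate}
\item If $q=1$, then the Albanese fibers have genus $g\leq 4^{21K^2}$.
\item If $q=2$ and $a$ is surjective, then $\deg(a)\leq 4^{21K^2}$.
\end{enumerate}
In particular both numbers are at most $4^{189\chi}$.
\end{introthm}

A bound as in (1) cannot follow from inequalities that hold for all fibrations over elliptic curves, such as slope inequalities. Indeed Penegini and Polizzi~\cite{PP} have found a surface with $q=2$ and $K^2=4$ that carries such fibrations of arbitrarily large genus. Any proof must therefore use that there are no further one-forms.

\medskip

In higher dimension the genus and the degree are replaced by the canonical volume of a general fiber. Here we add up the volumes of the connected components and give a point the volume one.

\begin{introthm}[= \ref{thm:higher}]
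For each $n$ there is a constant $c_n$ with the following property. If $X$ is a smooth projective $n$-fold of general type with Albanese map $a$, then the general fiber $F$ of $X\to a(X)$ satisfies
\[
 \vol(F) \;\leq\; c_n^{\vol(X)}.
\]
\end{introthm}

The constant can be computed from any integer beyond which the pluricanonical maps of $n$-folds of general type are birational.

\medskip

We do not claim that theorem~\ref{intro:surfaces} is sharp. Its constants are too large to be useful for classification, and for smooth surfaces we leave open where the true rate of growth lies between quadratic and exponential. We can however determine this rate in the larger class of Gorenstein stable surfaces:

\begin{introthm}[= \ref{thm:stable}]
Let $G(k)$ be the largest arithmetic genus of a general Albanese fiber on a Gorenstein stable surface $X$ such that $\Pic^0(X)$ is an elliptic curve and $K_X^2\leq k$. Then there is a constant $c>1$ with
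\[
 c^k \;\leq\; G(k) \;\leq\; 4^{90k} \quad \text{for all large } k.
\]
\end{introthm}

Thus a subexponential bound for smooth surfaces would need an argument that fails for surfaces with normal crossings.

\medskip

All the upper bounds come from one estimate. A curve $C$ on a surface defines an alternating form $(u,v)\mapsto \int_C a^*u\wedge a^*v$ on $H^1(A,\bbZ)$, and its Pfaffian $\Pf(C)$ controls the genus and the degree in question. For smooth surfaces the estimate reads as follows:

\begin{introthm}[$\subset$ \ref{thm:main}]
Let $S$ be a smooth irregular projective surface, and let $H$ be a big and globally generated line bundle with $H^1(S,H)=0$. If $C\in |H^3|$ is a smooth curve of genus $h$, then
\[
 \Pf(C)\;\leq\; 4^h.
\]
\end{introthm}

For the proof we consider the morphisms $S\to\bbP^2$ given by three sections of $H\otimes\alpha$ with $\alpha\in\Pic^0(S)$. By Kodaira vanishing, every first order deformation of the restriction of a general such morphism to $C$ extends to $S$. Hence these restrictions fill out an irreducible component of the space of maps from $C$ to the plane, and this is where it matters that $\alpha$ runs over the whole Picard variety. The space of maps is cut out by hyperplanes in a projective bundle made from three copies of the Picard bundle of $C$. B\'ezout's inequality then bounds the degree of the component in terms of $h$ alone.

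\medskip

The idea of bounding the degree of an abelian subvariety by finding it as a component of an intersection is familiar from work of Bogomolov and of Bombieri and Zannier~\cite{BZ}, and the use of the positivity of Picard bundles goes back to Fulton and Lazarsfeld~\cite{FL}. B\'ezout estimates on Chow varieties and Hilbert schemes have been used by Catanese~\cite{Cat} to count families of surfaces and by Kweon~\cite{Kweon} to bound the torsion in N\'eron-Severi groups; for the latter problem see also~\cite{Gu}. Those results count components, whereas we need the degree of the Picard variety itself.

\section{The Pfaffian of a curve}

In this section we reduce our problems to a bound for a Pfaffian. By a {\em surface} we mean a connected reduced projective scheme $X$ of pure dimension two over $\bbC$. We always assume that
\[
 P \;=\; \Pic^0(X)
\]
is an abelian variety of dimension $q=h^1(X,\scrO_X)\geq 1$. For smooth $X$ this only says that $X$ is irregular.

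\subsection{Albanese maps}

Let $A$ be the dual of $P$. A normalized Poincar\'e bundle on $X\times P$ defines a morphism $a: X\to A$ such that $a^*: \Pic^0(A)\to\Pic^0(X)$ is an isomorphism. We call it the {\em Albanese map}, in agreement with the usual notion if $X$ is smooth. We will use that
\begin{equation} \label{eq:nosections}
 H^0(X,\alpha)\;=\;0 \quad \text{for all nontrivial } \alpha\in P.
\end{equation}
Indeed, on each irreducible component a section of $\alpha$ vanishes either identically or nowhere, and $X$ is connected and reduced.

\begin{defn}
Let $C\subset X$ be a reduced curve, and let $C_1,\dots,C_c$ be the components of its normalization. We denote by $\Pf(C)$ the absolute value of the Pfaffian of the alternating form
\[
 e_C(u,v) \;=\; \sum_{j} \int_{C_j} a^*u\wedge a^*v
 \quad \text{on} \quad H^1(A,\bbZ).
\]
\end{defn}

Let $\rho: P\to \prod_j \Pic^0(C_j)$ be the pullback, and let $\theta=\sum_j\theta_j$ be the principal polarization on the target. On lattices $\rho$ is the pullback $H^1(A,\bbZ)\to\bigoplus_j H^1(C_j,\bbZ)$, and the Riemann form of $\theta$ is the cup product. So $e_C$ is the Riemann form of the nef class $\rho^*\theta$, and
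\begin{equation} \label{eq:pfaffian}
 (\rho^*\theta)^q \;=\; q!\cdot\Pf(C).
\end{equation}
In particular $\Pf(C)\neq 0$ if $\rho$ is injective.

\subsection{The dual polarization}

The link with the Albanese map is given by inverting the form $e_C$:

\begin{lem} \label{lem:dual}
Let $C\subset X$ be a reduced curve.
\begin{enumerate}
\item If $q=1$ and $F$ is a general fiber of $a$, then $F\cdot C=\Pf(C)$.
\item If $\Pf(C)\neq 0$, there is an ample class $\lambda\in H^2(A,\bbZ)$ with
\[ a^*\lambda\cdot C \;\leq\; q\cdot \Pf(C). \]
\item If $\Pf(C)\neq 0$, $X$ is smooth, $q=2$ and $a$ is surjective, then
\[ \deg(a)\cdot C^2 \;\leq\; 2\Pf(C). \]
\end{enumerate}
\end{lem}

{\em Proof.} For $q=1$ the class of a point is $u\wedge v$ for a basis $u,v$ of $H^1(A,\bbZ)$, which gives (1). For (2), choose a basis $u_1,v_1,\dots,u_q,v_q$ in which $e_C$ is in normal form, with $e_C(u_i,v_i)=d_i>0$ and $d_1\mid\cdots\mid d_q$. Thus $\Pf(C)=d_1\cdots d_q$. Put
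\[
 \lambda \;=\; d_q\cdot\sum_i \frac{u_i\wedge v_i}{d_i} \;\in\; H^2(A,\bbZ),
 \quad \text{so that} \quad a^*\lambda\cdot C\;=\;q\,d_q.
\]
The Hermitian form $\sqrt{-1}\,e_C(\omega,\overline{\omega}')$ on $H^{1,0}(A)$ is positive semidefinite, hence definite because $e_C$ is nondegenerate and vanishes on $H^{1,0}(A)\times H^{1,0}(A)$. Let $\omega_1,\dots,\omega_q$ be an orthonormal basis. The real and imaginary parts of the forms $\sqrt{2}\,\omega_i$ are a real symplectic basis for $e_C$. The bivector inverse to $e_C$ can be computed in any such basis, so
\[
 \lambda \;=\; d_q\cdot\sqrt{-1}\,\sum_i \omega_i\wedge\overline{\omega}_i.
\]
Hence $\lambda$ is ample. In case (3) we have $\lambda^2=2d_2/d_1$, and the Hodge index theorem gives
\[
 \deg(a)\cdot\frac{2d_2}{d_1}\cdot C^2 \;=\; (a^*\lambda)^2\cdot C^2\;\leq\; (a^*\lambda\cdot C)^2\;=\;4d_2^2,
\]
which is the claim. \qed

\section{Triples of sections}

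We next describe the variety on which we will intersect, a compactification of the space of maps from a curve to the plane.

\subsection{Picard bundles} \label{sec:picard}

Let $\Gamma$ be a smooth connected projective curve of genus $h$, and let $n\geq 2h+1$. Choose a Poincar\'e bundle $\scrL$ on $\Gamma\times\Pic^n(\Gamma)$ which is trivial on $\{x_0\}\times\Pic^n(\Gamma)$ for some $x_0\in\Gamma$. Its direct image on $\Pic^n(\Gamma)$ is the {\em Picard bundle} $\scrE$, with fiber $H^0(\Gamma,M)$ at the point $M$. We need two classical facts~\cite[ch.~VII]{ACGH}: The dual of $\scrE$ is ample, and its total Chern class in cohomology is given by
\[
 c(\scrE)\;=\;e^{-\theta},
\]
where $\theta$ is the class of a theta divisor. Let
\[
 \pi: \quad Y(\Gamma,n)\;=\;\bbP(\scrE^{\oplus 3}) \;\longrightarrow\; \Pic^n(\Gamma)
\]
be the bundle of lines in $\scrE^{\oplus 3}$. It is the fine moduli space of quadruples $(M,s_1,s_2,s_3)$ up to isomorphism, where $M$ is a line bundle of degree $n$ and the $s_i$ are sections of $M$, not all zero. The class $\xi=c_1(\scrO(1))$ is ample. For $x\in\Gamma$ the value $s_i(x)$ is a section of $\scrO(1)\otimes\pi^*(\scrL|_{\{x\}\times\Pic^n(\Gamma)})$, and this line bundle has class $\xi$ because its second factor is algebraically trivial.

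\medskip

Now take smooth connected curves $C_1,\dots,C_c$ of genera $h_j$, and integers $n_j\geq 2h_j+1$. On the product
\[
 Y\;=\;\prod_j Y_j \quad \text{with} \quad Y_j\;=\;Y(C_j,n_j)
\]
we have nef classes $\xi_j$ and $\theta_j$ pulled back from the factors. We put $\theta=\sum_j\theta_j$.

\begin{lem} \label{lem:numbers}
Every monomial $\mu$ of degree $\dim Y-q$ in $\xi_1,\dots,\xi_c$ satisfies
\[
 \theta^q\cdot\mu \;\leq\; q!\cdot 4^{h_1+\cdots+h_c}.
\]
\end{lem}

{\em Proof.} The total Segre class of $\scrE^{\oplus 3}$ is $e^{3\theta}$. So on a single factor $Y(\Gamma,n)$ of dimension $d$ we have for $0\leq k\leq h$ that
\[
 \frac{\theta^k}{k!}\cdot\xi^{d-k}
 \;=\; \int_{\Pic^n(\Gamma)} \frac{\theta^k}{k!}\cdot\frac{(3\theta)^{h-k}}{(h-k)!}
 \;=\; \binom{h}{k}\,3^{h-k} \;\leq\; 4^h,
\]
and for $k>h$ the left hand side is zero. On the product, $\theta^q/q!$ is the sum of the terms $\prod_j\theta_j^{k_j}/k_j!$ with $\sum_j k_j=q$. If $\mu=\prod_j\xi_j^{b_j}$, only the term with $k_j=\dim Y_j-b_j$ for all $j$ can contribute. \qed

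\subsection{B\'ezout's inequality}

We will use the following standard estimate. It needs transversality only at one point and allows excess intersection elsewhere.

\begin{lem} \label{lem:bezout}
Let $D_1,\dots,D_t$ be effective nef divisors on a smooth projective variety $Y$ which pass through a point $y$ and whose local equations have linearly independent differentials there. Let $Z$ be the irreducible component of $D_1\cap\cdots\cap D_t$ through $y$. If $\eta$ is a product of $\dim Z$ nef divisor classes, then
\[
 \eta\cdot Z \;\leq\; \eta\cdot D_1\cdots D_t.
\]
\end{lem}

{\em Proof.} Let $Z_i$ be the component of $D_1\cap\cdots\cap D_i$ through $y$, with $Z_0=Y$. Then $D_i$ does not contain $Z_{i-1}$, and $D_i\cdot Z_{i-1}-Z_i$ is an effective cycle. A product of nef classes has nonnegative degree on effective cycles, so
\[
 \eta\cdot D_{i+1}\cdots D_t\cdot Z_i \;\leq\; \eta\cdot D_i\cdots D_t\cdot Z_{i-1}.
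\]
Combining these inequalities for $i=1,\dots,t$ gives the claim. \qed

\section{The main estimate}

We now compare maps from a surface to the plane with maps from a curve on it. Throughout this section we fix a globally generated line bundle $H$ on the surface $X$ such that
\begin{equation} \tag{$\star$} \label{eq:vanishing}
 H^1(X,H)=0 \quad \text{and} \quad H^i(X,H^{-k}\otimes\alpha)=0
 \quad \text{for } i\leq 1,\; 1\leq k\leq 3,\; \alpha\in P.
\end{equation}
If $X$ is smooth and $H$ is big, the second condition holds by Kawamata-Viehweg vanishing. We also fix an effective Cartier divisor $C\in|H^3|$ which is a nodal curve.

\subsection{Restriction to the curve} \label{sec:restriction}

By~\eqref{eq:vanishing} the restriction maps
\begin{equation} \label{eq:restriction}
 H^0(X,\alpha)\longrightarrow H^0(C,\alpha)
 \quad \text{and} \quad
 H^0(X,H\otimes\alpha)\longrightarrow H^0(C,H\otimes\alpha)
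\end{equation}
are isomorphisms for all $\alpha\in P$. Hence $C$ is connected, and by~\eqref{eq:nosections} the restriction $P\to\Pic(C)$ is injective.

\medskip

Let $U\subset P$ be the set of all $\alpha$ such that $H^1(X,H\otimes\alpha)=0$, the bundle $H\otimes\alpha$ is globally generated, and $\alpha^3$ is nontrivial. By cohomology and base change the first two conditions define an open neighborhood of the origin. The last one removes finitely many points. Since $q\geq 1$, the set $U$ is therefore open and dense. The spaces $H^0(X,H\otimes\alpha)$ are the fibers of a vector bundle $\scrF$ on $U$, whose rank we denote by $r$. Let
\[
 Z^\circ \;\subset\; \bbP(\scrF^{\oplus 3})
\]
be the open set of all $(\alpha,[s_1:s_2:s_3])$ such that the $s_i$ have no common zero on $X$ and $s_1$ does not vanish at any node of $C$. Three general sections of a globally generated line bundle on a surface have these properties. So $Z^\circ$ surjects onto $U$ and is irreducible with
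\[
 \dim Z^\circ \;=\; q+3r-1.
\]
Each of its points defines a morphism $\psi: X\to\bbP^2$ with $\psi^*\scrO(1)=H\otimes\alpha$. We denote by $\scrT$ the tangent bundle of $\bbP^2$.

\begin{lem} \label{lem:rigid}
A point of $Z^\circ$ is determined by the morphism $\psi|_C$, and
\[
 h^0(C,\psi^*\scrT)\;\leq\;\dim Z^\circ.
\]
\end{lem}

{\em Proof.} The morphism $\psi|_C$ determines $(H\otimes\alpha)|_C$ and hence $\alpha$. As $C$ is connected and reduced, it also determines the sections $s_i|_C$ up to a common scalar. So the first claim follows from~\eqref{eq:restriction}.

\medskip

Since $\scrT\simeq\Omega^1_{\bbP^2}(3)$, the Euler sequence and its dual give exact sequences of vector bundles
\[
 0\to\scrO\to\scrO(1)^{\oplus 3}\to\scrT\to 0
 \quad \text{and} \quad
 0\to\scrT\to\scrO(2)^{\oplus 3}\to\scrO(3)\to 0.
\]
Pulling back the first one we get $h^0(X,\psi^*\scrT)\leq 3r-1+q$. Pulling back the second one and twisting by $\scrO_X(-C)=H^{-3}$ we get
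\[
 0\longrightarrow\psi^*\scrT(-C)\longrightarrow (H^{-1}\otimes\alpha^2)^{\oplus 3}\longrightarrow\alpha^3\longrightarrow 0.
\]
Here $H^0(X,\alpha^3)=0$ by~\eqref{eq:nosections}, and $H^1(X,H^{-1}\otimes\alpha^2)=0$ by~\eqref{eq:vanishing}. It follows that $H^1(X,\psi^*\scrT(-C))=0$, so $H^0(X,\psi^*\scrT)$ surjects onto $H^0(C,\psi^*\scrT)$. \qed

\subsection{Equations for the space of maps} \label{sec:equations}

Let $C_1,\dots,C_c$ be the components of the normalization of $C$, let $h_j$ be their genera, and let $\delta$ be the number of nodes of $C$. On each $C_j$ choose a reduced divisor $B_j$ which avoids the preimages of the nodes and has so many points that $n_j=\deg(H|_{C_j})+\deg B_j\geq 2h_j+1$. Let $Y=\prod_j Y(C_j,n_j)$ be as in section~\ref{sec:picard}. We get a morphism
\[
 \varphi: \quad Z^\circ\;\longrightarrow\;Y
\]
whose $j$-th component is the line bundle $(H\otimes\alpha)|_{C_j}(B_j)$ together with the pullbacks of $s_1,s_2,s_3$, viewed as sections that vanish on $B_j$. These data determine $\psi|_C$, so $\varphi$ is injective by lemma~\ref{lem:rigid}. Its image lies in the closed subscheme $W\subset Y$ defined by the following equations:
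\begin{enumerate}
\item[(a)] For each $j$ and each $b\in B_j$, the three equations $s_i(b)=0$.
\smallskip
\item[(b)] For each node, with preimages $x\in C_j$ and $x'\in C_{j'}$, the two equations
\[
 s_1(x)\,s_i(x')-s_i(x)\,s_1(x')\;=\;0 \quad \text{for } i=2,3.
\]
\end{enumerate}
They are sections of line bundles of class $\xi_j$ in case (a) and of class $\xi_j+\xi_{j'}$ in case (b), where $j=j'$ is allowed.

\begin{lem} \label{lem:tangent}
For every $y\in\varphi(Z^\circ)$ we have $\dim T_yW\leq\dim Z^\circ$.
\end{lem}

{\em Proof.} Put $I=\Spec\bbC[\epsilon]/(\epsilon^2)$. A tangent vector to $Y$ at $y$ consists of a line bundle $M_j$ on each $C_j\times I$ with three sections, up to isomorphism. If the vector is tangent to $W$, then by (a) these are sections of $M_j(-B_j)$. They generate this line bundle because they do so modulo $\epsilon$. So they define morphisms
\[
 C_j\times I\;\longrightarrow\;\bbP^2,
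\]
from which the tangent vector can be recovered. At the preimages of the nodes $s_1$ is invertible, so (b) says that $s_2/s_1$ and $s_3/s_1$ take the same values in $\bbC[\epsilon]/(\epsilon^2)$ on the two branches. Hence the morphisms descend to a morphism $C\times I\to\bbP^2$ that deforms $\psi|_C$. This gives an injective linear map $T_yW\to H^0(C,\psi^*\scrT)$, and lemma~\ref{lem:rigid} applies. \qed

\subsection{The bound for the Pfaffian}

It remains to estimate one intersection number from both sides.

\begin{thm} \label{thm:main}
Let $H$ be a globally generated line bundle on $X$ that satisfies~\eqref{eq:vanishing}, and let $C\in|H^3|$ be a nodal curve with $\delta$ nodes whose components have geometric genera $h_1,\dots,h_c$. Then
\[
 \Pf(C)\;\leq\;4^{\delta+h_1+\cdots+h_c}.
\]
\end{thm}

{\em Proof.} Let $Z\subset Y$ be the closure of $\varphi(Z^\circ)$. Since $\varphi$ is injective, $Z^\circ\to Z$ is birational. Put $t=\dim Y-\dim Z$ and fix $y\in\varphi(Z^\circ)$. By lemma~\ref{lem:tangent} we can pick $t$ of the equations (a), (b) whose differentials at $y$ are linearly independent. Their zero divisors $D_1,\dots,D_t$ are nef and contain $Z$, so for dimension reasons $Z$ is the component of their intersection through $y$. At most $2\delta$ of them are of type (b). Hence the class $D_1\cdots D_t$ is a sum of at most $4^\delta$ monomials in the $\xi_j$. For every monomial $\mu$ of degree $3r-1$ in the $\xi_j$, lemmas~\ref{lem:bezout} and~\ref{lem:numbers} now give
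\begin{equation} \label{eq:upper}
 \theta^q\cdot\mu\cdot Z\;\leq\;\theta^q\cdot\mu\cdot D_1\cdots D_t\;\leq\; q!\cdot 4^{\delta+h_1+\cdots+h_c}.
\end{equation}

For the lower bound, let $Z'\subset P\times Y$ be the closure of the image of $Z^\circ$ under the projection to $P$ and $\varphi$. Then $Z'\to Z$ is birational and $Z'\to P$ is surjective. The composite $Z'\to Y\to\prod_j\Pic^{n_j}(C_j)$ is the projection to $P$ followed by a translate of $\rho$. So $\theta$ and $\rho^*\theta$ have the same pullback to $Z'$. A general fiber $\Phi$ of $Z'\to P$ is a nonempty closed subscheme of $Y$ of pure dimension $3r-1$. As $\sum_j\xi_j$ is ample, we can choose the monomial $\mu$ such that $\mu\cdot\Phi\geq 1$. The projection formula and~\eqref{eq:pfaffian} then give
\[
 \theta^q\cdot\mu\cdot Z\;=\;(\rho^*\theta)^q\cdot(\mu\cdot\Phi)\;\geq\;q!\cdot\Pf(C),
\]
and the claim follows by comparison with~\eqref{eq:upper}. \qed

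\section{Varieties of general type}

We apply the main estimate to pluricanonical curves, first on surfaces and then on surface sections of varieties of higher dimension.

\subsection{Surfaces}

On a minimal surface of general type the system $|4K|$ is always base point free, and $|2K|$ is so if $K^2\geq 5$~\cite{Bombieri, Reider}. This leads to

\begin{prop} \label{prop:pluricanonical}
Let $S$ be an irregular minimal surface of general type. A general curve $C\in|12K|$ is smooth and connected of genus $h=78K^2+1$, and
\[
 q\;\leq\;h \quad \text{and} \quad 0\;<\;\Pf(C)\;\leq\;4^h.
\]
If $K^2\geq 5$, the same holds for a general $C\in|6K|$, with $h=21K^2+1$.
\end{prop}

{\em Proof.} Take $H=\scrO_S(4K)$, respectively $H=\scrO_S(2K)$. Since $K$ is nef and big, \eqref{eq:vanishing} holds by Kawamata-Viehweg vanishing. The curve $C$ is smooth by Bertini's theorem and connected by section~\ref{sec:restriction}, and its genus is given by adjunction. We have also seen that $P$ embeds in the Jacobian of $C$, so $q\leq h$ and $\Pf(C)\neq 0$. The upper bound is theorem~\ref{thm:main}. \qed

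\begin{thm} \label{thm:surfaces}
Let $S$ be a minimal surface of general type.
\begin{enumerate}
\item If $q=1$, then the Albanese fibers have genus $g\leq 4^{21K^2}$.
\item If $q=2$ and $a$ is surjective, then $\deg(a)\leq 4^{21K^2}$.
\end{enumerate}
In particular both numbers are at most $4^{189\chi}$.
\end{thm}

{\em Proof.} Suppose first that $K^2\geq 5$, and let $C\in|6K|$ be general. By lemma~\ref{lem:dual} and the proposition we have in the two cases
\[
 12(g-1)\;=\;F\cdot C\;\leq\;4^{21K^2+1},
 \quad \text{respectively} \quad
 36K^2\cdot\deg(a)\;\leq\;2\cdot 4^{21K^2+1}.
\]
This gives (1) and (2).

\medskip

For $K^2\leq 4$ much better bounds are known. Here $K^2\leq 4\chi$ because $\chi\geq 1$. In case (1) Noether's inequality gives $\chi=p_g\leq 4$, so the bound $g\leq\max\{6,3\chi+1\}$ in~\cite[th.~1.2]{LL1} shows $g\leq 13$. In case (2) the Severi inequality $K^2\geq 4\chi$ of~\cite{Pardini} is an equality, which implies $\deg(a)=2$ by~\cite[th.~1.1]{BPS}. The last claim follows from the Bogomolov-Miyaoka-Yau inequality $K^2\leq 9\chi$. \qed

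\subsection{Higher dimension}

By Hacon and McKernan, Takayama and Tsuji there is for each $n$ an integer $m=m_n$ such that $|kK_X|$ defines a birational map for all $k\geq m$ and all smooth projective $n$-folds $X$ of general type~\cite{HM, Takayama, Tsuji}. The image of this map is nondegenerate and has degree at most $k^n\vol(X)$. Hence
\begin{equation} \label{eq:plurigenera}
 \vol(X)\;\geq\;m^{-n}
 \quad \text{and} \quad
 h^0(X,kK_X)\;\leq\;k^n\vol(X)+n \quad \text{for } k\geq m.
\end{equation}

\begin{thm} \label{thm:higher}
There is a constant $c_n$, computable from $n$ and $m_n$, such that for every smooth projective $n$-fold $X$ of general type the general fiber $F$ of $X\to a(X)$ satisfies $\vol(F)\leq c_n^{\vol(X)}$.
\end{thm}

{\em Proof.} Put $v=\vol(X)$. The cases $n=1$ and $q=0$ are trivial, so we exclude them. By~\cite{BCHM} there is a minimal model $X_0$ of $X$, with terminal singularities and nef canonical divisor. The claim is birationally invariant. So we may assume that there is a birational morphism $\nu: X\to X_0$ and that the moving part $|M|$ of $|mK_X|$ is base point free. The class $N=\nu^*K_{X_0}$ is nef with $N^n=v$, and $mN-M$ is $\bbQ$-linearly equivalent to an effective $\bbQ$-divisor. Therefore
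\begin{equation} \label{eq:NM}
 M^n\;\geq\;1 \quad \text{and} \quad N\cdot M^{n-1}\;\leq\;m^{n-1}v.
\end{equation}

Let $S\subset X$ be the intersection of $n-2$ general members of $|M|$. By Bertini's theorems it is a smooth connected surface. By adjunction $mK_S-M|_S$ is linearly equivalent to an effective divisor, so $S$ is of general type. Consider one of the steps $V\supset D$ in this intersection, where $\dim V\geq 3$ and $D$ is a member of the big and base point free system cut out by $|M|$. Kawamata-Viehweg vanishing has two consequences:
\begin{itemize}
\item We have $H^i(V,\alpha(-D))=0$ for $i\leq 2$ and $\alpha\in\Pic^0(V)$. So the restriction $\Pic^0(V)\to\Pic^0(D)$ is injective and both sides have the same dimension. Hence it is an isomorphism.
\smallskip
\item We have $H^1(V,K_V+jM)=0$ for $j\geq 1$, and therefore
\[ h^0(D,K_D+jM)\;\leq\; h^0(V,K_V+(j+1)M). \]
\end{itemize}
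By the first point $a|_S: S\to A$ is the Albanese map of $S$. By Riemann-Roch, vanishing and the second point,
\[
 \chi(\scrO_S)\;\leq\;h^0(S,K_S+M)\;\leq\;h^0(X,K_X+(n-1)M)\;\leq\;h^0(X,kK_X)
\]
for $k=1+(n-1)m$. If $S_0$ is the minimal model of $S$, the Bogomolov-Miyaoka-Yau inequality and~\eqref{eq:plurigenera} thus give
\[
 K_{S_0}^2\;\leq\;bv \quad \text{with} \quad b\;=\;9\,(k^n+nm^n).
\]

Put $h=78K_{S_0}^2+1$. By proposition~\ref{prop:pluricanonical} and lemma~\ref{lem:dual} there is an ample integral class $\lambda$ on $A$ whose degree on $K_{S_0}$ is at most $h\cdot 4^h\leq 8^h$. The class $L=a^*\lambda$ on $X$ is nef and has degree zero on the curves contracted by $S\to S_0$. Hence
\[
 L\cdot M^{n-1}\;=\;L|_S\cdot M|_S\;\leq\;m\,L|_S\cdot K_S\;\leq\;m\cdot 8^{78bv+1}.
\]

Finally let $e=\dim F$. Since $X_0$ has rational singularities, $a$ factors through $X_0$. The general fiber of $X_0\to a(X)$ is birational to $F$ and has terminal singularities, and its canonical divisor is the restriction of $K_{X_0}$. So $\vol(F)=N^e\cdot F$, and since $\lambda^{n-e}\cdot a(X)\geq 1$ we get
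\[
 \vol(F)\;\leq\;N^e\cdot L^{n-e}\;\leq\;(N+L)^n.
\]
The Khovanskii-Teissier inequality~\cite[th.~1.6.1]{Laz} says that $Q^n\cdot (M^n)^{n-1}\leq (Q\cdot M^{n-1})^n$ for every nef class $Q$. Taking $Q=N+L$ and using~\eqref{eq:NM}, we arrive at
\[
 \vol(F)\;\leq\;\bigl(m^{n-1}v+m\cdot 8^{78bv+1}\bigr)^n.
\]
As $v\geq m^{-n}$, the right hand side is at most $c_n^v$ for a constant that depends only on $n$ and $m$. \qed

\section{Stable surfaces}

A {\em Gorenstein stable surface} is a connected projective surface $X$ with semi-log canonical singularities whose dualizing sheaf $\omega_X=\scrO_X(K_X)$ is invertible and ample. In this section we assume that $\Pic^0(X)$ is an elliptic curve. The general fiber $F$ of the Albanese map then has arithmetic genus
\[
 g\;=\;1-\chi(\scrO_F)\;=\;1+\tfrac{1}{2}\,K_X\cdot F.
\]

\subsection{The upper bound}

The two facts that we used for smooth surfaces remain true here. The bundle $\omega_X^4$ is globally generated by Liu and Rollenske~\cite{LR}, and $H^i(X,M^{-1})=0$ for $i\leq 1$ and all ample line bundles $M$ by Kov\'acs, Schwede and Smith~\cite{KSS}.

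\begin{prop} \label{prop:stable}
In the above situation $g\leq 4^{90K_X^2}$.
\end{prop}

{\em Proof.} By these facts and Serre duality, $H=\omega_X^4$ satisfies~\eqref{eq:vanishing}. Outside a finite set, $X$ is smooth or has double normal crossings along a smooth curve. A general $C\in|12K_X|$ avoids this finite set, is smooth on the smooth locus of $X$ and meets the double curve transversally. So it is a nodal curve, of arithmetic genus $78K_X^2+1$. As $K_X$ is ample, the number of its components is $c\leq K_X\cdot C=12K_X^2$. Hence
\[
 \delta+h_1+\cdots+h_c\;=\;p_a(C)+c-1\;\leq\;90K_X^2.
\]
Lemma~\ref{lem:dual} and theorem~\ref{thm:main} now give $24(g-1)=F\cdot C\leq 4^{90K_X^2}$. \qed

\subsection{Chains of surfaces}

For the lower bound we glue copies of one surface in such a way that the Albanese map is multiplied by two at each step.

\begin{ex} \label{ex:chain}
Let $E$ be an elliptic curve, and let $u: D\to E$ be a double cover branched in two points, so that $D$ has genus two. Choose two embeddings $D\hookrightarrow\bbP^3$ with disjoint images. Combining them with the maps $u$ and $2u$ we get embeddings
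\[
 i_-,\, i_+: \quad D\;\hookrightarrow\;E\times\bbP^3
\]
with disjoint images $D_-$ and $D_+$. A smooth curve in a smooth projective variety of dimension at least three lies on smooth hypersurface sections of every large degree~\cite{AK}. Applying this twice, we find a smooth complete intersection surface $V\subset E\times\bbP^3$ with ample canonical class which contains $D_-\cup D_+$. By the Lefschetz theorem the projection $p: V\to E$ is its Albanese map, and
\[
 p\circ i_-\;=\;u, \qquad p\circ i_+\;=\;2u.
\]
For $n\geq 1$ take copies $V_0,\dots,V_n$ of $V$. Let $X_n$ be the proper normal crossing surface obtained by gluing $D_+\subset V_j$ to $D_-\subset V_{j+1}$ via $i_-\circ i_+^{-1}$ for $0\leq j<n$. The maps $2^jp: V_j\to E$ agree on the double curves, so they define a morphism
\[
 f: \quad X_n\;\longrightarrow\;E.
\]
\end{ex}

\begin{lem} \label{lem:chain}
The surface $X_n$ is Gorenstein stable with Albanese map $f$. For a constant $b$ that does not depend on $n$ we have
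\[
 K_{X_n}^2\;\leq\;b\,(n+1) \quad \text{and} \quad K_{X_n}\cdot F\;\geq\;4^n.
\]
\end{lem}

{\em Proof.} The dualizing sheaf is invertible and restricts on each component to $K_V+\Delta$, where $\Delta$ is one of $D_-$, $D_+$ or $D_-+D_+$. This divisor has degree two on each component of $\Delta$ by adjunction, and it has positive degree on all other curves since $K_V$ is ample. Its square $(K_V+\Delta)\cdot K_V+(K_V+\Delta)\cdot\Delta$ is also positive. By Nakai's criterion it is ample, so $X_n$ is Gorenstein stable. The first inequality holds with $b$ the largest of the three squares.

\medskip

Since the dual graph is a tree, the exact sequence $0\to\scrO_{X_n}\to\bigoplus_j\scrO_{V_j}\to\scrO_D^{\oplus n}\to 0$ identifies $H^1(X_n,\scrO_{X_n})$ with the kernel of
\[
 H^1(E,\scrO_E)^{\oplus(n+1)}\;\longrightarrow\;H^1(D,\scrO_D)^{\oplus n},
 \quad (x_j)\;\mapsto\;\bigl(u^*(2x_j-x_{j+1})\bigr).
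\]
As $u^*$ is injective, this kernel has dimension one. The map $f^*:\Pic^0(E)\to\Pic^0(X_n)$ is injective, as one sees by restricting to $V_0$. So it is an isomorphism, and $f$ is the Albanese map. Its general fiber meets $V_n$ in $4^n$ fibers of $p$, which gives the second inequality. \qed

\begin{thm} \label{thm:stable}
Let $G(k)$ be the maximum of $g$ over all Gorenstein stable surfaces $X$ such that $\Pic^0(X)$ is an elliptic curve and $K_X^2\leq k$. Then there is a constant $c>1$ with $c^k\leq G(k)\leq 4^{90k}$ for all large $k$.
\end{thm}

{\em Proof.} The upper bound is proposition~\ref{prop:stable}. For the lower bound take $n=\lfloor k/b\rfloor-1$ in lemma~\ref{lem:chain}, which gives $G(k)\geq \tfrac{1}{2}\cdot 4^{k/b-2}$. \qed

\end{document}
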